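\documentclass[11pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{bm}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cons}{C_{\rm ons}}

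\title{\textbf{Riesz-Kernel Stein Variational Gradient Descent:}\\
A Heat-Kernel Proof of the Long-Time Particle Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein variational gradient descent (SVGD) with a periodic Riesz kernel is a
deterministic particle sampler whose entropy production is a singular pair sum
without a sign. Teolis and de Hoop proved that its time-averaged
empirical-measure law nevertheless concentrates at the target when the number
\(N\) of particles and the averaging horizon diverge. We give a short,
self-contained proof of this theorem. One integration by parts in the
heat-kernel representation of the Riesz kernel shows that, at every
configuration, the entropy production dominates the squared Stein discrepancy
of a fixed smooth kernel, up to an error \(O(N^{-1+\sigma/d})\). Here
\(\sigma\) is the order of the singularity and \(d\) is the dimension. The
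singular continuum energy is never used, and a single estimate on cluster
diameters excludes collisions for all exponents. The proof needs only a
\(C^2\) potential. It also extends the explicit finite-particle error bound,
previously known for \(\sigma<2\), to the whole range \(0<\sigma<d\).
\end{abstract}

\section{Introduction}

A sampler for a density \(\pi\propto e^{-V}\) usually has no access to the
normalizing constant and must work with quantities such as the score
\(b:=\nabla\log\pi=-\nabla V\). Stein variational gradient descent (SVGD), due
to Liu and Wang \cite{LW}, does so without noise. Each particle follows a
kernel-weighted average of the score, and the gradient of the kernel keeps the
particles apart. For infinitely many particles, the relative entropy decreases
at a rate equal to the squared kernel Stein discrepancy (KSD). This population
picture was developed by Liu \cite{Liu} and by Duncan, N\"usken and Szpruch
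\cite{DNS}, and Lu, Lu and Nolen \cite{LLN} derived it as a mean-field limit.

For finitely many particles and a smooth kernel, Shi and Mackey \cite{SM}
proved an explicit KSD rate. The method used here comes from Banerjee,
Balasubramanian and Ghosal \cite{BBG}. They differentiate the entropy of the
joint law of all particles relative to \(\pi^{\otimes N}\), and find that its
decay rate per particle is the expected squared KSD of the empirical measure,
up to a diagonal term of order \(1/N\).

Rougher kernels are of interest because they dissipate more strongly. Chizat,
Colombo, Colombo and Fern\'andez-Real \cite{CCCF} obtained quantitative local
convergence of the population flow for Riesz kernels on the torus. For the
corresponding particles, however, the diagonal term of \cite{BBG} is infinite.
Teolis and de Hoop \cite{TdH} overcame this difficulty and proved a
many-particle, long-time sampling theorem. The purpose of this paper is to
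prove their theorem by a shorter and more elementary route.

\subsection{The singular system and its entropy production}

Let \(\T^d=\R^d/\Z^d\) and \(\Xi:=2\pi\Z^d\setminus\{0\}\). The periodic Riesz
kernel and the range of exponents are
\begin{equation}\label{eq:kernel}
 \kappa_a(z):=\sum_{\xi\in\Xi}|\xi|^{-2a}e^{\ii\xi\cdot z},
 \qquad 1<a<1+\frac d2,
 \qquad \sigma:=d+2-2a\in(0,d),
\end{equation}
where the series is understood in the sense of distributions. On the set
\(\D_N\subset(\T^d)^N\) of configurations of \(N\ge2\) distinct points,
consider
\begin{equation}\label{eq:ode}
 \dot X_i=B_i(\bm X):=\frac1N\sum_{j\ne i}A(X_j,X_i),
 \qquad
 A(y,x):=\nabla\kappa_a(y-x)+\kappa_a(y-x)\,b(y).
\end{equation}
The Stein kernel of a function \(k\) is
\begin{equation}\label{eq:G}
\begin{aligned}
 G[k](x,y)&:=\bigl(\nabla_x+b(x)\bigr)\cdot\bigl(\nabla_y+b(y)\bigr)k(y-x)\\
 &\phantom{:}=-\Delta k(z)+\bigl(b(x)-b(y)\bigr)\cdot\nabla k(z)
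 +b(x)\cdot b(y)\,k(z),\qquad z=y-x.
\end{aligned}
\end{equation}
For \(\bm x\in\D_N\), define the empirical measure and the off-diagonal Stein
energy by
\[
 \mu^N_{\bm x}:=\frac1N\sum_{i=1}^N\delta_{x_i},
 \qquad
 \F_N^\pi(\bm x):=\frac1{2N^2}\sum_{i\ne j}G[\kappa_a](x_i,x_j).
\]
The joint entropy per particle decreases at rate \(2\,\E\F_N^\pi\). Since
\(G[\kappa_a](x,y)\) blows up like \(|x-y|^{-\sigma}\), one cannot make
\(\F_N^\pi\) nonnegative by restoring the diagonal. One has to show that a
configuration with small energy is close to \(\pi\) all the same.

\subsection{The earlier argument and the heat-kernel splitting}

The proof in \cite{TdH} passes to the continuum. It caps the Stein kernel,
identifies the limit of the capped energies with the lower-semicontinuous
relaxation of the singular KSD, and shows by a compactness argument that this
relaxation is equivalent to a squared negative Sobolev norm. Collisions are
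excluded by two different arguments, according to whether \(\sigma<2\) or
\(\sigma\ge2\). A further part, based on Kato--Ponce estimates and a Bessel
minorant, gives \(\F_N^\pi\ge-CN^{-1+\sigma/d}\) for \(\sigma<2\). An explicit
rate for \(\sigma\ge2\) is listed there as an open problem.

We stay at finite \(N\) and split \(\kappa_a\) itself. The Stein kernel of one
part is smooth and positive semidefinite, and that of the other is pointwise
almost nonnegative. Splittings of this kind are classical for
translation-invariant energies. They go back to Onsager \cite{Ons}, and
decompositions over scales were developed by Fefferman and de la Llave
\cite{FL} and by Hainzl and Seiringer \cite{HS}. Closest to our use is the
truncation of Hess-Childs, Rosenzweig and Serfaty \cite{HRS}, which gives the
error \(N^{-1+\sigma/d}\) for all Riesz modulated energies. Wang and Zhao
\cite{WZ} use a heat-kernel version. A plain cutoff of small scales is not
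enough for \eqref{eq:G}, which contains derivatives of the kernel and variable
coefficients. Our additions are a pointwise differential inequality for the
Stein kernel of the heat kernel, and a cutoff that acts as an integrating
factor for it.

\subsection{Main result and outline of the proof}

We show that the time-averaged law of \(\mu^N_{\bm X(t)}\) on \([0,T_N]\)
converges to \(\delta_\pi\) whenever the initial entropy per particle is
\(o(T_N)\). The proof has three steps.
\begin{enumerate}
\item \emph{Global flow.} Explicit compact subsets of \(\D_N\), defined by
cluster diameters, are forward invariant (Section~\ref{sec:dynamics}).
\item \emph{Comparison with a smooth discrepancy.} At every configuration,
\(2\F_N^\pi(\bm x)\ge\K(\mu^N_{\bm x})-CN^{-1+\sigma/d}\), where \(\K\) is the
squared KSD of one smooth kernel that does not depend on \(N\). The entropy
identity then bounds the time average of \(\K\) (Section~\ref{sec:entropy}).
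\item \emph{Identification.} The functional \(\K\) is weakly continuous and
vanishes only at \(\pi\) (Section~\ref{sec:identification}).
\end{enumerate}
No result of the papers above is used in the proofs.

\section{Setting and statements}\label{sec:setting}

\subsection{The target and a smooth discrepancy}

For \(z\in\T^d\), we write \(|z|\) for the distance to the origin. The space
\(\Pp(\T^d)\) of probability measures is compact in the weak topology, which
is metrized by
\[
 \dBL(\mu,\nu):=\sup\Bigl\{\Bigl|\int f\dd(\mu-\nu)\Bigr|:
 \|f\|_\infty+\operatorname{Lip}(f)\le1\Bigr\}\le2.
\]

\begin{assumption}[Target]\label{ass:target}
The target is \(\pi=Z^{-1}e^{-V}\) with \(V\in C^2(\T^d)\).
\end{assumption}

The hypotheses of \cite{TdH} include \(V\in H^m(\T^d)\) with \(m>d/2+2\), so
they imply Assumption~\ref{ass:target} by Sobolev embedding. This assumption
and \eqref{eq:kernel} are in force from now on. Fix
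\begin{equation}\label{eq:L}
 L:=\max\{1,\operatorname{Lip}(b),\|b\|_\infty^2\},
 \qquad \tau_0:=\frac{a-1}{dL}.
\end{equation}
Constants denoted by \(C\) depend only on \(d\), \(a\) and \(L\).

With \(\psi_\xi(x):=(\ii\xi+b(x))e^{\ii\xi\cdot x}\), define
\begin{equation}\label{eq:K}
 \K(\mu):=\sum_{\xi\in\Xi}\beta_\xi\Bigl|\int\psi_\xi\dd\mu\Bigr|^2,
 \qquad
 \beta_\xi:=\frac1{\Gamma(a)}\int_{\tau_0}^\infty
 \tau^{a-1}e^{-\tau|\xi|^2}\dd\tau>0.
\end{equation}
This is the squared KSD of the kernel with Fourier coefficients \(\beta_\xi\).
These coefficients decay exponentially, so the series converges uniformly in
\(\mu\). Hence \(\K\) is nonnegative and continuous on \(\Pp(\T^d)\).

\subsection{Entropy, renormalization, and sampling}

The first theorem provides the flow and its entropy balance. Here
\(\Ent(P\mid Q):=\int\log(\mathrm dP/\mathrm dQ)\dd P\).

\begin{theorem}[Global flow and entropy identity]\label{thm:entropy}
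\leavevmode
\begin{enumerate}
\item For every initial point in \(\D_N\), the solution of \eqref{eq:ode}
exists for all \(t\ge0\) and stays in a compact subset of \(\D_N\).
\item Let \(P_0^N\) have finite entropy relative to \(\pi^{\otimes N}\), let
\(P_t^N\) be its image under the flow, and put
\(H_N(t):=N^{-1}\Ent(P_t^N\mid\pi^{\otimes N})\). Then
\begin{equation}\label{eq:entropy}
 H_N(t)+2\int_0^t\E_{P_s^N}\F_N^\pi\dd s=H_N(0)\qquad(t\ge0).
\end{equation}
\end{enumerate}
\end{theorem}

The second theorem is a deterministic inequality and is the center of the
argument.

\begin{theorem}[Coercive Onsager bound for \(0<\sigma<d\)]\label{thm:onsager}
There is a constant \(\Cons\), depending only on \(d\), \(a\) and \(L\), such
that
\begin{equation}\label{eq:onsager}
 \F_N^\pi(\bm x)\ge\tfrac12\K(\mu_{\bm x}^N)-\Cons N^{-1+\sigma/d}
 \qquad(N\ge2,\ \bm x\in\D_N).
\end{equation}
\end{theorem}

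In particular, the correction \(c_N:=(-\inf_{\D_N}\F_N^\pi)_+\) of \cite{TdH}
is at most \(\Cons N^{-1+\sigma/d}\). Since \(H_N(T)\ge0\), identity
\eqref{eq:entropy} also gives, for every constant \(c\),
\[
 \frac1T\int_0^T\E_{P_t^N}\bigl[\F_N^\pi+c\bigr]\dd t\le\frac{H_N(0)}{2T}+c.
\]
Thus the two theorems contain \cite[Theorems 2.2 and 2.3]{TdH}, the latter
without the restriction \(\sigma<2\).

To state the sampling theorem, let \(P^N_{t,i}\) denote the \(i\)-th marginal
of \(P_t^N\), and set
\[
 \Lambda_{N,T}:=\frac1T\int_0^T(\bm x\mapsto\mu_{\bm x}^N)_\#P_t^N\dd t,
 \qquad
 \overline P^N_{\mathrm{av},T}:=\frac1T\int_0^T\frac1N\sum_{i=1}^NP^N_{t,i}\dd t.
\]

\begin{theorem}[Many-particle and long-time limit]\label{thm:main}
For laws as in Theorem~\ref{thm:entropy} and all \(N\ge2\) and \(T>0\),
\begin{equation}\label{eq:rate}
 \int\K\dd\Lambda_{N,T}\le\frac{H_N(0)}T+2\Cons N^{-1+\sigma/d}.
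\end{equation}
If \(T_N\to\infty\) and \(H_N(0)/T_N\to0\), then
\begin{equation}\label{eq:main}
 \Lambda_{N,T_N}\rightharpoonup\delta_\pi\quad\text{in }\Pp(\Pp(\T^d)),
 \qquad
 \dBL\bigl(\overline P^N_{\mathrm{av},T_N},\pi\bigr)\to0.
\end{equation}
When \(\sup_NH_N(0)<\infty\), this applies to every sequence
\(T_N\to\infty\).
\end{theorem}

Conclusion \eqref{eq:main} is the main theorem of Teolis and de Hoop
\cite[Theorem 2.4]{TdH}. Their statement about invariant laws is a special
case.

\begin{corollary}[Invariant laws]\label{cor:stationary}
For each \(N\), let \(Q^N\) be an invariant law of \eqref{eq:ode} with
\(\Ent(Q^N\mid\pi^{\otimes N})<\infty\), and let \(Q_i^N\) be its marginals.
Then \((\bm x\mapsto\mu_{\bm x}^N)_\#Q^N\rightharpoonup\delta_\pi\) and
\(N^{-1}\sum_iQ_i^N\rightharpoonup\pi\). For exchangeable laws,
\(Q_1^N\rightharpoonup\pi\).
\end{corollary}

\section{Stein--heat structure}\label{sec:structure}

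This section writes \(G[\kappa_a]\) as a superposition of smooth Stein kernels
and records two properties of each of them: a Gram representation and a
pointwise lower bound.

\subsection{Heat representation and local singularity}

Let \(\gamma_\tau(z):=(4\pi\tau)^{-d/2}e^{-|z|^2/4\tau}\) on \(\R^d\). The
heat kernel of the torus is
\[
 p_\tau(z):=\sum_{n\in\Z^d}\gamma_\tau(z+n)
 =1+\sum_{\xi\in\Xi}e^{-\tau|\xi|^2}e^{\ii\xi\cdot z}.
\]
Comparison of Fourier coefficients gives, in \(L^1(\T^d)\),
\begin{equation}\label{eq:heat}
 \kappa_a=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}(p_\tau-1)\dd\tau.
\end{equation}
As \(\tau\to0\), the function \(p_\tau\) and its derivatives tend to zero
locally uniformly on \(\T^d\setminus\{0\}\). As \(\tau\to\infty\), the function
\(p_\tau-1\) and its derivatives decay exponentially. So \(\kappa_a\) is even
and smooth away from the origin, and we may differentiate under the integral:
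\begin{equation}\label{eq:G-heat}
 G[\kappa_a](x,y)=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}g_\tau(x,y)\dd\tau
 \quad(x\ne y),
 \qquad g_\tau:=G[p_\tau-1].
\end{equation}
The following standard fact is needed only for collision avoidance. Its proof
is in Appendix~\ref{app:riesz}.

\begin{lemma}[Local form]\label{lem:local}
For \(0<|z|<1/2\), one has \(\kappa_a(z)=\phi(|z|)+h(z)\), where \(h\) is
smooth with bounded derivatives on \(\{|z|<1/2\}\) and
\(\phi'(r)=-c_0r^{1-\sigma}\) for a constant \(c_0>0\). Consequently,
\(\kappa_a(z)=o(|z|^{-\sigma})\) as \(z\to0\), and
\(|\nabla_xA(y,x)|\le C_1|x-y|^{-\sigma}\) for all \(x\ne y\) in \(\T^d\),
with \(C_1=C_1(d,a,L)\).
\end{lemma}

\subsection{Positivity and a differential inequality}

\begin{lemma}[Gram representation]\label{lem:gram}
For \(\tau>0\) and \(\bm x\in(\T^d)^N\),
\[
 \frac1{N^2}\sum_{i\ne j}g_\tau(x_i,x_j)
 \ge\sum_{\xi\in\Xi}e^{-\tau|\xi|^2}
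 \Bigl|\int\psi_\xi\dd\mu_{\bm x}^N\Bigr|^2-\frac CN\,\tau^{-1-d/2}.
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:G} to each Fourier mode gives
\[
 g_\tau(x,y)=\sum_{\xi\in\Xi}e^{-\tau|\xi|^2}\,
 \overline{\psi_\xi(x)}\cdot\psi_\xi(y).
\]
Hence the series in the statement equals \(N^{-2}\sum_{i,j}g_\tau(x_i,x_j)\).
Each of the \(N\) diagonal terms satisfies
\[
 g_\tau(x,x)=\sum_{\xi\in\Xi}e^{-\tau|\xi|^2}\bigl(|\xi|^2+|b(x)|^2\bigr)
 \le\frac C\tau\sum_{\xi\in\Xi}e^{-\tau|\xi|^2/2}\le C\tau^{-1-d/2}.
\]
The last two bounds hold for all \(\tau>0\) because \(|\xi|\ge1\) on \(\Xi\).
\end{proof}

The diagonal term makes this bound useless for small \(\tau\). There we use
the next lemma, in which the target enters only through \(L\).

\begin{lemma}[Heat inequality]\label{lem:heat}
For \(\tau>0\) and \(x,y\in\T^d\),
\[
 G[p_\tau](x,y)\ge-(1+2L\tau)\,\partial_\tau p_\tau(y-x)-(d+1)L\,p_\tau(y-x).
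\]
\end{lemma}

\begin{proof}
Regard \(b\) as a periodic function on \(\R^d\), take \(x,y\in\R^d\), and put
\(z=y-x\). The Gaussian satisfies
\[
 \Delta\gamma_\tau=\partial_\tau\gamma_\tau,
 \qquad
 |z|\,|\nabla\gamma_\tau|=\frac{|z|^2}{2\tau}\gamma_\tau
 =2\tau\,\partial_\tau\gamma_\tau+d\,\gamma_\tau.
\]
Since \(|b(x)-b(y)|\le L|z|\) and \(|b(x)\cdot b(y)|\le L\), formula
\eqref{eq:G} yields
\[
 G[\gamma_\tau](x,y)\ge-\partial_\tau\gamma_\tau(z)
 -L\bigl(2\tau\,\partial_\tau\gamma_\tau(z)+d\,\gamma_\tau(z)\bigr)
 -L\gamma_\tau(z).
\]
Replace \(y\) by \(y+n\) and sum over \(n\in\Z^d\).
\end{proof}

\section{Collision-free dynamics}\label{sec:dynamics}

A close pair can be pushed together by its neighbors, so we follow all
clusters at once. Cluster estimates also underlie the two collision arguments
of \cite{TdH}. We combine two familiar devices: the diametral pair, common in
the study of flocking (see, for example, \cite{HPY}), and a geometric hierarchy
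of cluster sizes, in the spirit of Graf's partition in \(N\)-body scattering
\cite{Graf}.

Fix \(N\). For \(I\subset\{1,\dots,N\}\), let
\(\diam_I(\bm x):=\max_{i,j\in I}|x_i-x_j|\). Choose \(\theta>2\) so large that
\begin{equation}\label{eq:theta}
 NC_1(\theta-1)^{-\sigma}\le c_0,
\end{equation}
with \(c_0\) and \(C_1\) as in Lemma~\ref{lem:local}. For \(\rho>0\), put
\[
 \Omega_\rho:=\bigl\{\bm x\in(\T^d)^N:\ \diam_I(\bm x)\ge\rho\,\theta^{|I|}
 \text{ whenever }|I|\ge2\bigr\}.
\]
These are compact subsets of \(\D_N\), and they increase to \(\D_N\) as
\(\rho\downarrow0\).

\begin{proposition}[Invariant sets]\label{prop:invariant}
For all sufficiently small \(\rho\), a solution of \eqref{eq:ode} that starts
in \(\Omega_\rho\) stays in \(\Omega_\rho\).
\end{proposition}

\begin{proof}
Let \(\bm x\in\Omega_\rho\) saturate one of the constraints, say
\(r:=\diam_I(\bm x)=\rho\theta^{|I|}\), and choose \(i,j\in I\) with
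\(|x_i-x_j|=r\). We claim that this distance has positive derivative along the
flow. Below, \(o(\cdot)\) refers to \(\rho\to0\) with \(N\) and \(\theta\)
fixed, and is uniform in \(\bm x\) and \(I\). Note that \(r\le\rho\theta^N\).

Once \(r<1/4\), the points of \(I\) lift isometrically to \(\R^d\). With
\(u:=(x_i-x_j)/r\),
\begin{equation}\label{eq:distance}
 N\frac{\mathrm d}{\mathrm dt}|X_i-X_j|
 =u\cdot\bigl[A(x_j,x_i)-A(x_i,x_j)\bigr]
 +\sum_{l\ne i,j}u\cdot\bigl[A(x_l,x_i)-A(x_l,x_j)\bigr].
\end{equation}
For two points of the cluster, Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:A-local}
 A(y,x)=c_0\frac{x-y}{|x-y|^\sigma}+\nabla h(y-x)+\kappa_a(y-x)\,b(y).
\end{equation}

\emph{The pair itself.} Since \(\kappa_a\) is even and \(b\) is Lipschitz, the
first term of \eqref{eq:distance} equals
\[
 2c_0r^{1-\sigma}+O(r)+O\bigl(r|\kappa_a(x_i-x_j)|\bigr)
 =2c_0r^{1-\sigma}+o(r^{1-\sigma}).
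\]

\emph{Other particles in the cluster.} Let \(l\in I\setminus\{i,j\}\). As
\(x_l\) is within distance \(r\) of both \(x_i\) and \(x_j\), we have
\(u\cdot(x_i-x_l)\ge0\ge u\cdot(x_j-x_l)\). So the first term of
\eqref{eq:A-local} contributes a nonnegative amount. The second contributes
\(O(r)\). The constraints on pairs place \(|x_l-x_i|\) and \(|x_l-x_j|\) in
\([\theta^{-N}r,r]\), so the third contributes at most
\[
 \|b\|_\infty\,\bigl|\kappa_a(x_l-x_i)-\kappa_a(x_l-x_j)\bigr|
 \le C\int_{\theta^{-N}r}^rs^{1-\sigma}\dd s+Cr=o(r^{1-\sigma})
\]
in absolute value.

\emph{Particles outside the cluster.} Let \(l\notin I\). The constraint on
\(I\cup\{l\}\) says that \(|x_l-x_m|\ge\theta r\) for some \(m\in I\). The
segment \([x_i,x_j]\) lies within distance \(r\) of \(x_m\), and hence at
distance at least \((\theta-1)r\) from \(x_l\). By Lemma~\ref{lem:local},
\[
 |A(x_l,x_i)-A(x_l,x_j)|\le C_1(\theta-1)^{-\sigma}r^{1-\sigma}.
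\]
By \eqref{eq:theta}, these terms sum to at most \(c_0r^{1-\sigma}\).

Altogether, \eqref{eq:distance} is at least
\(c_0r^{1-\sigma}-o(r^{1-\sigma})\), which is positive for small \(\rho\).
This proves the claim. If a solution lies in \(\Omega_\rho\) at some time,
every constraint therefore persists for a short while afterwards: the strict
ones by continuity, and the saturated ones by the claim and
\(\diam_I\ge|X_i-X_j|\). Since \(\Omega_\rho\) is closed, the solution never
leaves it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}, part 1]
The field \(\bm B=(B_1,\dots,B_N)\) is \(C^1\) on \(\D_N\). Any initial point
lies in \(\Omega_\rho\) for all small \(\rho\). Its maximal solution is thus
confined to a compact subset of \(\D_N\), and so is defined for all \(t\ge0\).
\end{proof}

\section{Onsager renormalization and joint entropy}\label{sec:entropy}

\subsection{Splitting the heat weight}

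We divide the weight \(\tau^{a-1}\) in \eqref{eq:G-heat} into a part treated
by Lemma~\ref{lem:heat} and a part treated by Lemma~\ref{lem:gram}.

\begin{proof}[Proof of Theorem~\ref{thm:onsager}]
Let \(\varepsilon:=\tau_0N^{-2/d}\), and define
\[
 w(\tau):=\min\bigl\{\tau^{a-1},\ \varepsilon^{a-1}e^{dL\tau}\bigr\}
 \quad(0\le\tau\le\tau_0),
 \qquad w(\tau):=0\quad(\tau>\tau_0).
\]
On \([0,\tau_0]\), the function \(w\) is absolutely continuous and increasing,
and
\begin{equation}\label{eq:w}
 w'\ge dL\,w\quad\text{a.e.},
 \qquad w\le C\varepsilon^{a-1}.
\end{equation}
Indeed, both functions in the minimum have logarithmic derivative at least
\(dL\) there, by the choice of \(\tau_0\) in \eqref{eq:L}. Since
\(w(\tau)=\tau^{a-1}\) for \(\tau\le\varepsilon\), the remaining weight
\(v(\tau):=\tau^{a-1}-w(\tau)\) satisfies
\begin{equation}\label{eq:v}
 \tau^{a-1}\mathbf 1_{\{\tau>\tau_0\}}\le v(\tau)
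 \le\tau^{a-1}\mathbf 1_{\{\tau>\varepsilon\}}.
\end{equation}

\emph{The singular part.} Fix \(x\ne y\) and write \(p_\tau\) for
\(p_\tau(y-x)\), which tends to zero as \(\tau\to0\). Multiply the inequality
of Lemma~\ref{lem:heat} by \(w\) and integrate by parts:
\[
 \int_0^{\tau_0}w\,G[p_\tau](x,y)\dd\tau
 \ge-(1+2L\tau_0)\,w(\tau_0)\,p_{\tau_0}
 +\int_0^{\tau_0}\bigl\{(1+2L\tau)w'-(d-1)Lw\bigr\}\,p_\tau\dd\tau.
\]
By \eqref{eq:w}, the last integral is nonnegative and the boundary term is at
least \(-C\varepsilon^{a-1}\). Also \(g_\tau=G[p_\tau]-G[1]\), with
\(G[1](x,y)=b(x)\cdot b(y)\le L\). Therefore
\begin{equation}\label{eq:short}
 \int_0^\infty w(\tau)\,g_\tau(x,y)\dd\tau\ge-C\varepsilon^{a-1}
 \qquad(x\ne y).
\end{equation}

\emph{The smooth part.} Integrate Lemma~\ref{lem:gram} against \(v\), using
the lower bound in \eqref{eq:v} for the nonnegative series and the upper bound
for the error. Since \(a-2-d/2=-1-\sigma/2\), we obtain
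\begin{equation}\label{eq:long}
 \frac1{N^2}\sum_{i\ne j}\int_0^\infty v(\tau)\,g_\tau(x_i,x_j)\dd\tau
 \ge\Gamma(a)\,\K(\mu_{\bm x}^N)
 -\frac CN\int_\varepsilon^\infty\tau^{-1-\sigma/2}\dd\tau.
\end{equation}

Combining \eqref{eq:G-heat}, \eqref{eq:short} and \eqref{eq:long} gives
\[
 2\F_N^\pi(\bm x)\ge\K(\mu_{\bm x}^N)
 -C\bigl(\varepsilon^{a-1}+N^{-1}\varepsilon^{-\sigma/2}\bigr).
\]
As \(a-1=(d-\sigma)/2\), both error terms are constant multiples of
\(N^{-1+\sigma/d}\).
\end{proof}

\begin{remark}[The shape of the cutoff]
With the sharp cutoff \(w=\tau^{a-1}\mathbf 1_{\{\tau\le\varepsilon\}}\), the
boundary term would have size \(\varepsilon^{a-1}p_\varepsilon(y-x)\), which
is of order \(\varepsilon^{-\sigma/2}\) for close pairs. The exponential
continuation of \(w\) moves that term to the fixed time \(\tau_0\), where the
heat kernel is bounded. Its growth absorbs the terms that contain the target.
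\end{remark}

\subsection{The entropy identity}

The identity follows from the Jacobian formula, as in
\cite[Appendix C]{TdH}. Writing it along each trajectory before integrating
removes the need for an approximation argument.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}, part 2]
The collision set is \(\pi^{\otimes N}\)-null, so \(P_0^N\) is carried by
\(\D_N\). The flow map \(\Phi_t\) is a \(C^1\) diffeomorphism of \(\D_N\) onto
an open subset of \(\D_N\). By \eqref{eq:ode} and \eqref{eq:G},
\[
 \sum_{i=1}^N\bigl(\nabla_{x_i}+b(x_i)\bigr)\cdot B_i(\bm x)=2N\F_N^\pi(\bm x).
\]
Liouville's formula then shows that the Jacobian of \(\Phi_t\) with respect to
the measure \(\pi^{\otimes N}\) is
\(\exp\bigl(2N\int_0^t\F_N^\pi\circ\Phi_s\dd s\bigr)\). By change of
variables, \(P_t^N\) has a density \(f_t\) with respect to
\(\pi^{\otimes N}\), and for \(P_0^N\)-almost every \(\bm x\),
\[
 \log f_t(\Phi_t\bm x)+2N\int_0^t\F_N^\pi(\Phi_s\bm x)\dd s=\log f_0(\bm x).
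\]
The right side is \(P_0^N\)-integrable. The first term on the left has an
integrable negative part, since \(f_t\log f_t\ge-1/e\). The second is bounded
below, by Theorem~\ref{thm:onsager}. Hence both are integrable. Integrating
against \(P_0^N\) and applying Fubini's theorem gives \eqref{eq:entropy}.
\end{proof}

\section{Identification of the target and long-time sampling}
\label{sec:identification}

\subsection{The zero set of the smooth discrepancy}

The kernel has no constant Fourier mode, so vanishing of \(\K\) gives the
Stein equation only up to a constant vector. We eliminate this vector by the
observation used in \cite[Proposition 7.1]{TdH}.

\begin{lemma}\label{lem:zero}
If \(\mu\in\Pp(\T^d)\) and \(\K(\mu)=0\), then \(\mu=\pi\).
\end{lemma}

\begin{proof}
Let \(c:=\int b\dd\mu\). The identity
\[
 \int(\nabla\varphi+b\varphi)\dd\mu=c\int\varphi\dd x
\]
holds for \(\varphi=1\) by definition, and for \(\varphi=e^{\ii\xi\cdot x}\)
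with \(\xi\in\Xi\) by \eqref{eq:K}. By density it holds for all
\(\varphi\in C^1(\T^d)\). For \(\varphi=f/\pi\) with \(f\) smooth, it reads
\[
 \int\frac{\nabla f}\pi\dd\mu=c\int\frac f\pi\dd x.
\]
Taking \(f=1\) gives \(c=0\). Taking \(f=e^{\ii\xi\cdot x}\) then shows that
the Fourier coefficients of the measure \(\pi^{-1}\mu\) vanish at every
\(\xi\in\Xi\). Thus \(\mu\) is a multiple of \(\pi\), and both have mass one.
\end{proof}

\subsection{Proofs of the sampling statements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Average \eqref{eq:onsager} over \(P_t^N\) and over \(t\in[0,T]\). Together
with \eqref{eq:entropy} and \(H_N(T)\ge0\), this gives \eqref{eq:rate}.

Fix \(\delta>0\). The continuous function \(\K\) is positive on the compact
set \(\{\mu:\dBL(\mu,\pi)\ge\delta\}\) by Lemma~\ref{lem:zero}, so it is at
least some \(\eta>0\) there. Hence
\(\dBL(\mu,\pi)\le\delta+2\K(\mu)/\eta\) for every \(\mu\). By
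\eqref{eq:rate}, and because \(\sigma<d\) and \(\delta\) is arbitrary,
\[
 \int\dBL(\mu,\pi)\dd\Lambda_{N,T_N}(\mu)\longrightarrow0.
\]
This implies \(\Lambda_{N,T_N}\rightharpoonup\delta_\pi\). Finally,
\(\overline P^N_{\mathrm{av},T_N}=\int\mu\dd\Lambda_{N,T_N}(\mu)\), so the
same integral bounds \(\dBL(\overline P^N_{\mathrm{av},T_N},\pi)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stationary}]
Take \(P_0^N=Q^N\). By invariance, for every \(T\) we have
\(\Lambda_{N,T}=(\bm x\mapsto\mu^N_{\bm x})_\#Q^N\) and
\(\overline P^N_{\mathrm{av},T}=N^{-1}\sum_iQ_i^N\). Apply
Theorem~\ref{thm:main} with \(T_N=N(1+H_N(0))\). For exchangeable laws, all
the marginals coincide.
\end{proof}

\section{Open directions}

Theorem~\ref{thm:onsager} answers the first of the three questions in
\cite[Section 9]{TdH}. The other two concern last-iterate convergence and
deterministic initial configurations, and we do not resolve them. Inequality
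\eqref{eq:onsager} holds for every configuration, so in both cases it would
suffice to show that \(\F_N^\pi\) becomes small. The entropy identity provides
this only on average in time and for initial laws of finite entropy. For a
different, target-adapted kernel with finite diagonal, Teolis and de Hoop
\cite{TdH2} have since proved last-iterate consistency.

\appendix
\section{The periodic Riesz kernel near the origin}\label{app:riesz}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For \(z\in\R^d\setminus\{0\}\), set
\[
 \phi(|z|):=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}
 \bigl(\gamma_\tau(z)-\gamma_\tau(0)\mathbf 1_{\{\tau>1\}}\bigr)\dd\tau.
\]
For \(\tau\ge1\) and bounded \(z\), the function \(\gamma_\tau-\gamma_\tau(0)\)
and each of its derivatives are \(O(\tau^{-1-d/2})\), and
\(\tau^{a-2-d/2}=\tau^{-1-\sigma/2}\) is integrable at infinity. So \(\phi\)
is well defined, and the substitution \(\tau=r^2s\) gives
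\[
 \phi'(r)=-\frac r{2\Gamma(a)}\int_0^\infty\tau^{a-2}(4\pi\tau)^{-d/2}
 e^{-r^2/4\tau}\dd\tau=-c_0r^{1-\sigma},\qquad c_0>0.
\]
By \eqref{eq:heat}, the difference \(h:=\kappa_a-\phi(|\cdot|)\) satisfies
\[
 \Gamma(a)\,h=\int_0^1\tau^{a-1}(p_\tau-\gamma_\tau-1)\dd\tau
 +\int_1^\infty\tau^{a-1}\bigl(p_\tau-1-\gamma_\tau+\gamma_\tau(0)\bigr)\dd\tau.
\]
On \(\{|z|<1/2\}\), each derivative of
\(p_\tau-\gamma_\tau=\sum_{n\ne0}\gamma_\tau(\cdot+n)\) is bounded uniformly
in \(\tau\le1\). The second integral converges uniformly there with all its
derivatives, by the bound above and the exponential decay of \(p_\tau-1\).
Hence \(h\) is smooth with bounded derivatives.

Integrating \(\phi'\) gives
\(\phi(r)=O(|\log r|+r^{2-\sigma})=o(r^{-\sigma})\) as \(r\to0\). The gradient
and Hessian of \(\phi(|z|)\) are \(O(|z|^{-\sigma})\). Since \(\kappa_a\) is
smooth away from the origin and
\(|\nabla_xA(y,x)|\le|\nabla^2\kappa_a(y-x)|+\|b\|_\infty|\nabla\kappa_a(y-x)|\),
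the last assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG}
S.~Banerjee, K.~Balasubramanian, and P.~Ghosal.
Improved finite-particle convergence rates for Stein variational gradient
descent. arXiv:2409.08469, 2024.

\bibitem{CCCF}
L.~Chizat, M.~Colombo, R.~Colombo, and X.~Fern\'andez-Real.
Quantitative local convergence of mean-field Stein variational gradient flow.
arXiv:2605.09456, 2026.

\bibitem{DNS}
A.~Duncan, N.~N\"usken, and L.~Szpruch.
On the geometry of Stein variational gradient descent.
\emph{J. Mach. Learn. Res.}, 24, 2023.

\bibitem{FL}
C.~Fefferman and R.~de la Llave.
Relativistic stability of matter.~I.
\emph{Rev. Mat. Iberoam.}, 2:119--213, 1986.

\bibitem{Graf}
G.~M. Graf.
Asymptotic completeness for \(N\)-body short-range quantum systems: a new
proof. \emph{Comm. Math. Phys.}, 132:73--101, 1990.

\bibitem{HPY}
S.-Y. Ha, H.~Park, and S.~Yang.
Relaxation dynamics of SIR-flocks with random epidemic states.
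arXiv:2110.15539, 2021.

\bibitem{HS}
C.~Hainzl and R.~Seiringer.
General decomposition of radial functions on \(\R^n\) and applications to
\(N\)-body quantum systems. \emph{Lett. Math. Phys.}, 61:75--84, 2002.

\bibitem{HRS}
E.~Hess-Childs, M.~Rosenzweig, and S.~Serfaty.
A sharp commutator estimate for all Riesz modulated energies.
arXiv:2511.13461, 2025.

\bibitem{Liu}
Q.~Liu.
Stein variational gradient descent as gradient flow.
In \emph{Advances in Neural Information Processing Systems} 30, 2017.

\bibitem{LW}
Q.~Liu and D.~Wang.
Stein variational gradient descent: a general purpose Bayesian inference
algorithm. In \emph{Advances in Neural Information Processing Systems} 29,
2016.

\bibitem{LLN}
J.~Lu, Y.~Lu, and J.~Nolen.
Scaling limit of the Stein variational gradient descent: the mean field
regime. \emph{SIAM J. Math. Anal.}, 51:648--671, 2019.

\bibitem{Ons}
L.~Onsager.
Electrostatic interaction of molecules.
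\emph{J. Phys. Chem.}, 43:189--196, 1939.

\bibitem{SM}
J.~Shi and L.~Mackey.
A finite-particle convergence rate for Stein variational gradient descent.
In \emph{Advances in Neural Information Processing Systems} 36, 2023.

\bibitem{TdH}
T.~Teolis and M.~V. de Hoop.
Riesz-kernel Stein variational gradient descent: renormalized entropy and
long-time particle limits. arXiv:2607.14527, 2026.

\bibitem{TdH2}
T.~Teolis and M.~V. de Hoop.
Target-adapted Green--Bessel SVGD: uniform-in-time propagation of chaos and
last-iterate consistency. arXiv:2609.08122, 2026.

\bibitem{WZ}
Z.~Wang and X.~Zhao.
Uniform partition-function estimates for Coulomb modulated energy at all
positive temperatures. arXiv:2609.00867, 2026.

\end{thebibliography}

\end{document}
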